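\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\A}{\mathbb A}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bV}{\mathbf V}
\newcommand{\WW}{\mathbb W}
\newcommand{\la}{\lambda}
\newcommand{\hf}{\tfrac12}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem*{q}{Questions}
\numberwithin{equation}{section}

\begin{document}

\title{On periods of Miyawaki type and Kac--Moody root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a regularized theta integral on a product of unitary groups to every quiver without loops. These integrals include the diagonal restriction periods and the multiple product periods of cusp forms whose A-parameters are built from Hecke characters. We prove that they are related by the Weyl group of the quiver. For generic characters the integral vanishes unless the dimension vector is a root. For every real root we determine when it is nonzero, and we express the square of its absolute value by Hecke L-values.
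\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Ikeda \cite{Ikeda} constructed the Miyawaki lift by restricting an Ikeda lift to a product of two smaller groups and integrating it against a cusp form. The construction was carried over to unitary groups in \cite{AK}, and its nonvanishing and its norm are studied in \cite{Atobe}, \cite{Ito2}. Ito \cite{Ito} formulated it in terms of A-parameters and determined it for $\U(1)\times\U(3)\subset\U(4)$. In his result the Miyawaki lift is identified with a theta lift from $\U(2)$, so that one representation is a lift in two different ways.

The same integral makes sense for other kernels and for more factors. Let $E/F$ be a quadratic extension of number fields. For a Hermitian space $V=V_1\perp\dots\perp V_r$ and automorphic forms on $\U(V)$ and on the $\U(V_j)$, we have the period of Miyawaki type
\begin{equation}\label{eq:M}
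\int_{[\U(V_1)\times\dots\times\U(V_r)]}\mathcal F(g_1,\dots,g_r)\,\overline{f_1(g_1)\cdots f_r(g_r)}\,dg .
\end{equation}
For automorphic forms on one group $\U(V)$, we have the product period
\begin{equation}\label{eq:P}
\int_{[\U(V)]}f_1(g)\cdots f_r(g)\,dg .
\end{equation}
These do not come from Gelfand pairs in general. One can expect them to be Eulerian only for special shapes of the A-parameters, most of which are nontempered.

We study these periods in all ranks for parameters of \emph{CM type}, that is, of the form $\chi_1[d_1]\boxplus\dots\boxplus\chi_l[d_l]$ with Hecke characters $\chi_j$ of $E$. For cusp forms of CM type, both periods are instances of one construction. Take a quiver without loops, and attach to each vertex $i$ a Hermitian space $V_i$ and a conjugate selfdual Hecke character $\la_i$. The group $G=\prod_i\U(V_i)$ acts on the symplectic space $\bigoplus_{i\to j}\Hom_E(V_i,V_j)$, and the $\la_i$ determine a Weil representation of $G(\A)$. We put
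$$Z_{\bV,\la}(\Phi)=\int^*_{[G]}\theta(g,\Phi)\,dg,$$
where the star denotes a regularization by Hecke operators. The vector $\alpha=(\dim V_i)$ lies in the root lattice of the Kac--Moody algebra of the quiver. For $\beta=(b_i)$ in this lattice we put $\la_\beta=\prod_i\la_i^{b_i}$.

\begin{q}\leavevmode
\begin{enumerate}
\item For which $\alpha$ and $\la$ can $Z_{\bV,\la}$ be nonzero?
\item For which Hermitian spaces $\bV=(V_i)$ is it nonzero?
\item What is its value?
\end{enumerate}
\end{q}

Genericity in the following theorem is a finite list of inequalities $\la_\beta\ne1$.

\begin{theo}[Theorem \ref{T:main}]
Let $\la$ be generic with $\la_\alpha=1$.
\begin{enumerate}
\item If $\alpha$ is not a root, then $Z_{\bV,\la}=0$ for every $\bV$.
\item If $\alpha$ is a real root, then $Z_{\bV,\la}\neq0$ for at most one $\bV$ up to scaling. For this $\bV$,
$$|Z_{\bV,\la}(\Phi)|^2=4L(1,\epsilon_{E/F})^2\prod_\beta\bigl|L(\hf,\la_\beta[(\alpha,\beta)])\bigr|\prod_v|Z_v(\Phi_v)|^2 .$$
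Here $\beta$ runs over the positive roots other than $\alpha$ with $s_\alpha\beta<0$, modulo $\beta\mapsto-s_\alpha\beta$. The $Z_v$ are local functionals which equal $1$ on unramified data.
\item If $\alpha$ is a real root, such a $\bV$ exists if and only if explicit local conditions hold and $L(\frac12,\la_\beta)\ne0$ for all the above $\beta$ with $(\alpha,\beta)$ odd.
\end{enumerate}
\end{theo}

No condition is imposed on the signatures or the Witt indices, and the endoscopic classification is not used. For star-shaped quivers, the real roots are the spectral types of rigid local systems on the punctured line \cite{Katz}, \cite{CB}. So every rigid spectral type carries a period formula on unitary groups.

The proof rests again on a representation which is a lift in two ways.

\begin{theo}[Theorem \ref{T:two}]
Let $\dim W=a+b$ with $a\ge b$, and let $\la\ne1$. If the regularized theta lift of a character from a unitary group of dimension $a$ to $\U(W)$ is nonzero, with parameter $\chi\la[a]\boxplus\chi[b]$, then it is also the lift of a character from dimension $b$. A nonzero lift from dimension $b$ arises in this way if and only if explicit local conditions hold and, when $a+b$ is odd, $L(\frac12,\la)\ne0$.
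\end{theo}

For $a=b$ these are Ikeda lifts with endoscopic parameter. Applied at a vertex of a quiver, the theorem realizes the simple reflection at that vertex. It is modelled on Katz's middle convolution \cite{Katz}, in the quiver form given by Crawley-Boevey \cite{CB}. The exchange of $a$ and $b$ is also familiar from three-dimensional gauge theory \cite{GW}.

Some small roots have been treated before. The highest root of $A_2$ gives the formula of Yang \cite{Yang}. The toric periods of Weil representations in \cite{BFG} include the case of a star with all dimensions equal to $1$. The highest root of $D_4$ gives the triple product of CM forms on quaternion algebras, which is studied by see-saw identities in \cite{CFJ}. Other identities between theta lifts of characters are found in \cite{Gan}, \cite{Chan}. Regularization by Hecke operators goes back to Kudla--Rallis \cite{KR}, who used a differential operator, and to Ichino \cite{Ich04}.

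Two things are not achieved here. For an imaginary root we only reduce the integral to the fundamental chamber, where we do not decide its nonvanishing. Also, the period formula does not cover parameters with cuspidal constituents of higher rank, such as the Ikeda lifts in \cite{Ito} with cuspidal $\phi$. The reflection theorem itself (Theorem \ref{T:refl}) is an identity of kernels, and so it may be paired with arbitrary cusp forms.

In \S\ref{S:known} we collect known results on theta lifts. In \S\ref{S:quiver} we define the integrals and state the main theorem. In \S\ref{S:char} we study theta lifts of characters. In \S\ref{S:proof} we prove the main theorem and return to \eqref{eq:M} and \eqref{eq:P}.

\subsection*{Notation}
Let $\A$ be the adele ring of $F$ and $\epsilon=\epsilon_{E/F}$ the quadratic character. We fix a nontrivial character $\psi_F$ of $\A/F$ and an element $\kappa\in E^\times$ of trace zero. We write $[G]=G(F)\backslash G(\A)$.

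A \emph{character of parity $n$} is a character $\la$ of $\A_E^\times/E^\times$ with $\la|_{\A^\times}=\epsilon^n$. It is unitary, and $L(s,\la)=L(s,\la^{-1})$. Characters of even parity correspond to characters of $[\U(1)]$ through $z\mapsto z/\bar z$. L-functions are complete unless marked with a superscript $S$, and
$$L(s,\la[d])=\prod_{j=1}^dL(s+\tfrac{d+1}2-j,\la).$$
We say that an automorphic representation has parameter $\boxplus_j\chi_j[d_j]$ if its Satake parameters are given by this formal sum at almost all places.

At a split finite place $v$ we choose a place $w$ of $E$ above $v$ and identify $\U(V)(F_v)$ with $\GL(V\otimes_EE_w)$. We write $\la$ for $\la_w$, $\varpi$ for a uniformizer, and $q$ for the order of the residue field. If $\la\ne1$, then $\la(\varpi)\ne1$ for infinitely many split $v$. By strong approximation, an irreducible automorphic representation of $\U(V)(\A)$ which is one-dimensional at such a place is a character.

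Hermitian spaces are nondegenerate, and $V^-$ is $V$ with the form multiplied by $-1$. By the Hasse principle, a space of dimension less than $\dim U$ embeds in $U$ if and only if it does so at all real places.

Put $\Delta_m=\prod_{j=1}^mL(j,\epsilon^j)$. If $\dim V=m\geq 1$, the measure on $\U(V)(F_v)$ is $\Delta_{m,v}$ times the local Tamagawa measure. Then $[\U(V)]$ has volume $\tau_m=2\Delta_m$. We put $\tau_0=1$.

\section{Theta lifts for unitary groups}\label{S:known}
\subsection{Weil representations}\label{ss:weil}
Let $Q$ be a finite quiver without loops, with vertex set $I$. Multiple arrows are allowed. Let $e_i$ be the standard basis of $\mathbb Z^I$. For $\alpha=(a_i)$ and $\beta=(b_i)$ put
$$(\alpha,\beta)=2\sum_ia_ib_i-\sum_{i\to j}(a_ib_j+a_jb_i),\qquad s_i\beta=\beta-(\beta,e_i)e_i .$$
We order $\mathbb Z^I$ coordinatewise.

Let $\bV=(V_i)$ be Hermitian spaces with $\dim V_i=a_i$, and let $\la=(\la_i)$ be characters with $\la_i$ of parity $(\alpha,e_i)$. Put
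$$G=\prod_i\U(V_i),\qquad \WW=\bigoplus_{i\to j}\Hom_E(V_i,V_j),\qquad W_i=\bigoplus_{j\to i}V_j\ \oplus\ \bigoplus_{i\to j}V_j^- .$$
Thus $(\alpha,e_i)=2a_i-\dim W_i$. We give $\WW$ the symplectic form $\mathrm{Tr}_{E/F}(\kappa\,\mathrm{tr}(y^*x))$. By taking adjoints, the arrows at $i$ contribute the summand $\Hom_E(W_i,V_i)$.

Choose a character $\mu$ of odd parity, and restrict to $G(\A)$ the Weil representation of the unitary group of $\WW$ attached to $\psi_F$ and $\mu$. Twist it on each $\U(V_i)$ by the character of the determinant which corresponds to $\la_i\mu^{-d_i}$, where $d_i=\sum_{j\to i}a_j-\sum_{i\to j}a_j$. We call the result $\omega$, and write $\theta(g,\Phi)$ for its theta functions. On $\U(V_i)$ this is Kudla's splitting \cite{Kudla} attached to $\la_i$. At a split place, $\omega_v$ acts on the Schwartz space of $R=\WW\otimes_EE_w$ by
\begin{equation}\label{eq:split}
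\omega(g)\Phi(r)=\prod_i\la_i(\det g_i)\cdot|\det(g|_R)|^{-1/2}\,\Phi(g^{-1}r).
\end{equation}
Two automorphic splittings differ by an automorphic character, which is determined by its components at split places. Hence all compatibilities of splittings used below can be read off from \eqref{eq:split}. Multiplying all the forms by one element of $F^\times$ does not change $\omega$; we call this \emph{scaling}. Vectors in $\omega$ are taken in the Fock space at infinity unless otherwise stated.

For the quiver $W\to V$, with $\la$ at $V$ and $\chi$ at $W$, we write $\omega^{\la,\chi}_{V,W}$ and $\theta(g,h,\Phi)$, where $g\in\U(V)(\A)$ and $h\in\U(W)(\A)$. If $\dim V\le\dim W$, the unramified theta correspondence shows that integration of this kernel against a form on $\U(V)$ has the following effect on parameters:
\begin{equation}\label{eq:par}
\psi\longmapsto(\chi\la\otimes\psi)\boxplus\chi[\dim W-\dim V].
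\end{equation}

\subsection{The doubling method}\label{ss:doub}
Let $\dim Y=m\ge1$, let $\eta$ be a character of parity $n$, and let $I(s,\eta)$ be the Siegel degenerate principal series of $\U(Y\perp Y^-)$. We restrict a section $f_s$ and its Eisenstein series $E(\cdot\,;f_s)$ to $\U(Y)\times\U(Y)$, with the usual twist on the second factor, so that $f_s(g,g')=f_s(g'^{-1}g,1)$. The zeta integral of the trivial representation is
$$\zeta(s,f)=\int_{\U(Y)(\A)}f_s(g,1)\,dg=\prod_v\zeta_v(s,f_v)\qquad(\mathrm{Re}\,s\gg0).$$
Let $\dim X=n$, and consider the Weil representation of $\U(Y)\times\U(X)$ with the character $\eta$ at $Y$. Two vectors define a Siegel--Weil section $f_{\Phi,\Phi'}\in I(\frac{n-m}2,\eta)$, with $f_{\Phi,\Phi'}(g,1)=\langle\omega(g)\Phi,\Phi'\rangle$. We use the following results, for which \cite{GQT} is a general reference.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
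\item (Siegel--Weil formula \cite{Ich04}, \cite{Ich07}.) The integral
$$\tau_n^{-1}\int_{[\U(X)]}\theta(g,h,\Phi)\overline{\theta(g',h,\Phi')}\,dh$$
equals $E(g,g';f_{\Phi,\Phi'})$ if $n>2m$. If $n=m$, it equals $\frac12E(g,g';f_{\Phi,\Phi'})$ after regularization by a Hecke operator of $\U(X)$. The regularization does not change an absolutely convergent integral.

\item (\cite{Li}, \cite{LR}.) For unramified data,
$$\zeta_v(s,f_v)=L(s+\hf,\eta_v[m])\Big/\prod_{j=n-m+1}^nL(2s+m-n+j,\epsilon_v^j).$$

\item (\cite{LR}, \cite{Yamana}.) Let $L(s,\mathbf 1_{Y_v}\times\eta_v)$ be the standard L-factor of the trivial representation. The quotient $\zeta_v(s,\cdot)/L(s+\frac12,\mathbf 1_{Y_v}\times\eta_v)$ is holomorphic at $s=0$ and is a nonzero functional on $I_v(0,\eta_v)$. The L-factor is compatible with the Langlands classification. So it equals $L(s,\eta_v[m])$ if $v$ splits. If $v$ does not split and the anisotropic kernel $Y_v^{\rm an}$ has dimension $m_v$, it equals
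$$L(s,\eta_v[m])\,L(s,\mathbf 1_{Y^{\rm an}_v}\times\eta_v)\big/L(s,\eta_v[m_v]).$$
The factor $L(s,\mathbf 1_{Y^{\rm an}_v}\times\eta_v)$ is tempered, hence finite and nonzero at $s=\frac12$.

\item Let $n=m$. Then $I_v(0,\eta_v)$ is the direct sum of the spaces of Siegel--Weil sections of the $m$-dimensional spaces $X_v$ (\cite{KS}, \cite{LZ}). An irreducible representation of $\U(Y)(F_v)$ has a nonzero theta lift to exactly one such $X_v$ (\cite{HKS}, \cite{Paul}, \cite{SZ}). The Eisenstein series is holomorphic at $s=0$. It vanishes there on the sections of a collection $(X_v)$ which does not come from a global space (\cite{Tan}, \cite{Ich04}).
\end{enumerate}

\subsection{Cuspidal representations of CM type}
Let $\pi$ be an irreducible cuspidal representation of $\U(Y)(\A)$, and let $\chi$ have parity $\dim Y-d$, where $d\ge1$. Suppose that $L^S(s,\pi\times\chi^{-1})$ has a pole at $s=\frac{d+1}2$. Then $\pi$ has a nonzero theta lift with respect to $\omega^{\la,\chi}_{X,Y}$ for some $X$ with $\dim X\le\dim Y-d$ (\cite{JW}). Here $\la$ is any character of the right parity. If $X$ is the first occurrence in its Witt tower, there is an irreducible cuspidal representation $\pi'$ of $\U(X)(\A)$ such that $\pi$ is spanned by the integrals $\int\theta(g,h,\Phi)\varphi(g)\,dg$ with $\varphi\in\pi'$ (\cite{Wu}).

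\begin{lemm}\label{L:leg}
Let $\pi$ be an irreducible cuspidal representation of $\U(Y_0)(\A)$ with parameter $\chi_1[d_1]\boxplus\dots\boxplus\chi_l[d_l]$. Here $d_1\ge\dots\ge d_l\ge1$, and the $\chi_j$ are distinct, of parity $\dim Y_0-d_j$. Then there are spaces $Y_j$ with $\dim Y_j=\dim Y_{j-1}-d_j$ such that $\pi$ is obtained as follows. Take the theta functions of
$$Y_0\to Y_1\to\dots\to Y_{l-1}\qquad\text{with characters}\qquad\chi_1,\ \chi_2/\chi_1,\ \dots,\ \chi_l/\chi_{l-1},$$
and integrate successively over $[\U(Y_{l-1})],\dots,[\U(Y_1)]$. Each of these integrals converges absolutely.
\end{lemm}
\begin{proof}
If $l=1$, then $\pi$ is a character. Let $l>1$. The function $L^S(s,\pi\times\chi_1^{-1})$ is a product of Hecke L-functions, and at $s=\frac{d_1+1}2$ all their arguments are at least $1$. So it has a pole there. Take $X$ and $\pi'$ as above. If $\dim X<\dim Y_0-d_1$, then \eqref{eq:par} gives Satake eigenvalues of absolute value greater than $q^{(d_1-1)/2}$, which is impossible. Hence $\dim X=\dim Y_0-d_1$, and $\pi'$ has parameter $\boxplus_{j\ge2}(\chi_1\la)^{-1}\chi_j[d_j]$. Put $Y_1=X$ and apply induction to $\pi'$.
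\end{proof}

\section{Theta integrals attached to quivers}\label{S:quiver}
\subsection{Growth of theta functions}
Let $A$ be a maximal split torus of $G$ and $\mathfrak a=X_*(A)\otimes\mathbb R$. An element $x\in\mathfrak a$ grades each $V_i$ by real numbers. We denote by $x_i$ the multiset of its $a_i$ eigenvalues, which is symmetric about $0$. Let $e^x\in A(F_\infty)$ act on the $r$-eigenspace by the positive real scalar of idele norm $e^r$ in $\A_E^\times$. For two multisets of real numbers put
$$D(x,y)=\frac14\sum_{r\in x,\ r'\in y}|r-r'|.$$
Reduction theory gives $G(\A)=G(F)\exp(\mathfrak a^+)C$, where $\mathfrak a^+$ is a closed Weyl chamber and $C$ is compact. It also gives
\begin{equation}\label{eq:siegel}
\int_{[G]}|f|\ll\int_{\mathfrak a^+}\sup_{c\in C}|f(e^xc)|\,\exp\Bigl(-\sum_iD(x_i,x_i)\Bigr)dx .
\end{equation}
We fix lattices adapted to $A$. For almost all $v$ they give a hyperspecial subgroup $K_v$, which contains the projection of $C$, and a spherical vector $\Phi_v^0$. In what follows, a \emph{good} place is a split finite place outside a sufficiently large finite set.

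Let $v$ be good and $x\in\mathfrak a$. Write $R=R_-\oplus R_0\oplus R_+$ according to the sign of the eigenvalues of $x$, and put
$$\Phi_v^{x}(r_0)=\int_{R_+}\Phi_v(r_0+r_+)\,dr_+\qquad(r_0\in R_0).$$
Let $\WW_+$ be the sum of the positive eigenspaces in $\WW$, regarded as a subgroup of the Heisenberg group. We have $\WW(F_v)=R\oplus R^*$ and $\WW_+(F_v)=R_+\oplus(R_-)^*$. Therefore $\Phi_v\mapsto\Phi_v^x$ is the projection to the $\WW_+(F_v)$-coinvariants.

\begin{lemm}\label{L:growth}\leavevmode
\begin{enumerate}
\item We have $|\theta(e^xc,\Phi)|\ll\exp\bigl(\sum_{i\to j}D(x_i,x_j)\bigr)$ for $x\in\mathfrak a$ and $c\in C$.
\item Let $0\ne x_0\in\mathfrak a$ and $\Phi=\Phi_v\otimes\Phi^v$. Suppose that $v$ is good, $\Phi_v$ is $K_v$-invariant and $\Phi_v^{x_0}=0$. Then on a conic neighborhood of $x_0$ we have $|\theta(e^xc,\Phi)|\ll_Ne^{-N\|x\|}$ for all $N$.
\end{enumerate}
When the finite part of $\Phi$ is fixed, the implied constants are bounded by Schwartz seminorms of $\Phi_\infty$.
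\end{lemm}
\begin{proof}
Choose an $A$-stable polarization of $\WW$ over $F$, one of whose Lagrangians contains the space $\WW_+$ of $x_0$. Use the Schr\"odinger model on the other Lagrangian, with coordinates $\xi_k$ adapted to $A$. Then $\omega(e^x)$ rescales $\xi_k$ by the positive scalar of norm $e^{w_k(x)}$ in $\A_E^\times$, where $w_k(x_0)\ge0$. It also multiplies by a number of absolute value $\exp(\sum_kw_k(x)/4)$.

The $\omega(c)\Phi$ form a bounded set of Schwartz functions. Summing over rational points, we obtain the bound $\exp(\sum_k|w_k(x)|/4)$. This is (1).

In this model the projection to the coinvariants is the restriction to the subspace where $\xi_k=0$ for all $k$ with $w_k(x_0)>0$. Under the hypothesis of (2), every $\omega(c)\Phi$ vanishes on the rational points of this subspace. Each remaining rational point has a nonzero coordinate $\xi_k$ with $w_k(x)\gg\|x\|$ near $x_0$. This gives (2).
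\end{proof}

\subsection{Regularization}\label{ss:reg}
A \emph{normalized operator} is a finite product of spherical Hecke operators, at distinct places, each of which acts by $1$ on the trivial representation.

\begin{lemm}\label{L:hecke}
Let $v$ be good.
\begin{enumerate}
\item Let $0<\beta\le\alpha$ and $\la_\beta(\varpi)\ne1$. There is a normalized operator $z$ at $v$, involving only the vertices in the support of $\beta$, such that $(z\Phi_v^0)^x=0$ whenever some eigenspace of $x$ in $\bigoplus_iV_i$ has dimension vector $\beta$.
\item Consider $\omega_{V,W}^{\la,\chi}$, and let $\la(\varpi)\ne1$. There is a normalized operator $z$ of $\U(V)(F_v)$ such that $(z\Phi_v^0)^{(x,y)}=0$ unless $x\subset y$. Here $x$ and $y$ are the multisets of eigenvalues on $V$ and on $W$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $MN\subset G(F_v)$ be the parabolic subgroup defined by the grading. Only finitely many gradings need to be distinguished. The map $\Phi_v\mapsto\Phi_v^x$ is $N$-invariant. It is $M$-equivariant for an action on $\mathcal S(R_0)$ of the form \eqref{eq:split}, twisted by a positive unramified character. It sends $\Phi^0_v$ to the characteristic function $\varphi$ of the lattice in $R_0$.

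By the Iwasawa decomposition, $(z\Phi_v^0)^x=z^M\varphi$. Here $z^M$ is the Hecke operator of $M$ with the same Satake transform as $z$, up to rescaling the variables $X_{i,k}$ by powers of $q^{1/2}$. Below, $r$ runs over a sufficiently large finite set of half-integers.

(1) Take the Satake transform
$$\prod_{\mathbf m}\prod_r(\mathbf m-\la_\beta(\varpi)q^r),$$
where $\mathbf m$ runs over the squarefree monomials of degree $b_i$ in the variables of each vertex $i$. The element of $M$ which is $\varpi$ on the given eigenspace and $1$ on the others acts trivially on $R_0$. So one of the monomials acts on $\varphi$ by some $\la_\beta(\varpi)q^r$, and $z^M\varphi=0$.

(2) Take $\prod_k\prod_r(X_k-\la(\varpi)q^r)$. If $x\not\subset y$, some number has multiplicity $d$ in $x$ and $d'<d$ in $y$. The corresponding factor $\GL_d$ of $M$ acts on $R_0$ through $d\times d'$ matrices.

Let $T_j$ be the standard Hecke operators of $\GL_d$. For the untwisted action, M\"obius inversion shows that $\sum_j(-1)^jq^{j(j-1)/2}T_j$ sends the characteristic function of the integral matrices to that of the surjections $\mathcal O^{d'}\to\mathcal O^d$. The latter function is zero. The Satake transform of this operator is $\prod_{k=1}^d(1-q^{(d-1)/2}X_k)$. After twisting, it divides $z^M$. Hence $z^M\varphi=0$.

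In both cases the polynomial does not vanish at the Satake parameter of the trivial representation, which consists of positive numbers. So $z$ can be normalized.
\end{proof}

Let $f$ be a continuous function on $[G]$ which is right $K_v$-invariant for almost all $v$. We call $f$ \emph{regularizable} if, away from any finite set of places, there is a normalized operator $z$ with $zf\in L^1([G])$. We then put $\int^*f=\int zf$. Since normalized operators commute and preserve integrals, this does not depend on $z$. It is $G(\A)$-invariant, and it is the usual integral when $f\in L^1$.

\begin{defi}
Let $J\subset I$ and $G_J=\prod_{i\in J}\U(V_i)$. We say that $(\alpha,\la)$ is \emph{nonresonant on $J$} if $\la_\beta\ne1$ for all $0<\beta<\alpha$ supported in $J$. In this case we put
$$Z^J_{\bV,\la}(\Phi)(h)=\int^*_{[G_J]}\theta((g,h),\Phi)\,dg\qquad(h\in G_{I\setminus J}(\A)).$$
We write $Z_{\bV,\la}=Z^I_{\bV,\la}$.
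\end{defi}

The integral exists. Indeed, a positive eigenspace of a nonzero element of $\mathfrak a$ supported in $J$ has such a dimension vector $\beta$. Let $z$ be the product over all these $\beta$ of the operators of Lemma \ref{L:hecke}(1), at distinct places. By Lemma \ref{L:growth} and the compactness of the unit sphere, $\theta((g,h),z\Phi)$ is rapidly decreasing in $g$. The same lemma shows that the integral extends continuously to all Schwartz vectors.

Regularized integrals can be computed in stages. Let $J=J_1\sqcup J_2$, and choose operators $z$ for $J$ and $z_1$ for $J_1$, at disjoint sets of places. Apply Fubini's theorem to $\theta(\cdot,zz_1\Phi)$. Its integral over $[G_{J_1}]$ is $\bar z\,Z^{J_1}_{\bV,\la}(\Phi)$, where $\bar z$ is the normalized operator obtained by integrating $z$ over $G_{J_1}$. Hence
\begin{equation}\label{eq:fubini}
Z^J_{\bV,\la}(\Phi)=\int^*_{[G_{J_2}]}Z^{J_1}_{\bV,\la}(\Phi).
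\end{equation}

Let $\beta$ be the restriction of $\alpha$ to a union of connected components of its support. The scalars $\U(1)$ on these vertices act trivially on $\WW$, and they act on $\omega$ by the character corresponding to $\la_\beta$. Therefore
\begin{equation}\label{eq:center}
Z_{\bV,\la}\ne0\ \Longrightarrow\ \la_\beta=1.
\end{equation}
In particular, $\la_\alpha=1$ is necessary.

\subsection{Main theorem}
Let $\alpha>0$. We fix a \emph{reduction} of $\alpha$, that is, a maximal sequence $\alpha=\alpha^0,\alpha^1,\dots,\alpha^k$ in $\mathbb Z_{\ge0}^I$ such that
$$\alpha^t=s_{i_t}\alpha^{t-1},\qquad c_t:=(\alpha^{t-1},e_{i_t})>0 .$$
Put $\beta_t=s_{i_1}\cdots s_{i_{t-1}}e_{i_t}$, so that $c_t=(\alpha,\beta_t)$. Define $s_i\la$ by $(s_i\la)_\beta=\la_{s_i\beta}$, and put $\la^0=\la$ and $\la^t=s_{i_t}\la^{t-1}$. Then $\la^{t-1}_{i_t}=\la_{\beta_t}$. We call $\la$ \emph{generic} if every $(\alpha^t,\la^t)$ is nonresonant on $I$.

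\begin{defi}\label{D:adm}
Let $\dim W=n$, and let $\la\ne1$ be a character of parity $n$. For a nonsplit place $v$, let $n_v$ be the dimension of the anisotropic kernel of $W_v$. We call $(W,\la)$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Either $n$ is even or $L(\frac12,\la)\ne0$.
\item If $v$ is finite and $n_v=2$, then $\la_v\ne1$.
\item If $E_v/F_v=\mathbb C/\mathbb R$ and $\la_v(z)=(z/\sqrt{z\bar z})^{k_v}$, then $|k_v|\ge n_v$.
\end{enumerate}
\end{defi}

These conditions depend only on the Witt class of $W$. Condition (i) says that $L(\frac12,\la[n])\neq0$, since $L(s,\la)$ is entire and has no zeros outside $0<\mathrm{Re}\,s<1$. Conditions (ii) and (iii) say that $L(s,\la_v[n_v])$ has no pole at $s=\frac12$.

To an admissible pair, Proposition \ref{P:equal} attaches an $n$-dimensional Hermitian space $U(W,\la)$. Its completion at $v$ is the unique $n$-dimensional space $U_v$ to which the trivial representation of $\U(W)(F_v)$ has a nonzero lift by $\omega^{\la,\la^{-1}}_{U_v,W_v}$. We put $U(0,\la)=0$.

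Finally, we call $\la=(\la_i)$ \emph{locally regular} if each nonsplit place $v$ satisfies one of the following:
\begin{itemize}
\item $v$ is real, and the exponent $k_v$ of every $\la_{\beta_t}$ satisfies $|k_v|\ge2\max_ia_i$;
\item $v$ is finite, and $\la_{\beta_t,v}\ne1$ for all $t$;
\item $v$ is finite and odd, $\kappa$ is a unit at $v$, and $E$, $\psi_F$ and all $\la_i$ are unramified at $v$.
\end{itemize}

\begin{theo}\label{T:main}
Let $\la$ be generic with $\la_\alpha=1$. Let $\mathcal V^t$ be the set of isometry classes of collections $\bV$ of dimension $\alpha^t$ with $Z_{\bV,\la^t}\ne0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Let $1\le t\le k$ and $i=i_t$. The rule
$$V_i\perp V_i'^-\simeq U(W_i,\la_{\beta_t}),\qquad V_j=V_j'\quad(j\ne i)$$
defines a bijection from $\mathcal V^{t-1}$ onto the set of $\bV'\in\mathcal V^t$ for which $(W_i,\la_{\beta_t})$ is admissible. In particular, if $\mathcal V^0\ne\emptyset$, then
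\begin{equation}\label{eq:L}
L(\hf,\la_{\beta_t})\ne0\quad\text{whenever $c_t$ is odd.}
\end{equation}
\item If $\alpha$ is not a root, then $\mathcal V^0=\emptyset$.
\item Let $\alpha$ be a real root. Then $\alpha^k$ is a simple root, and $\mathcal V^k$ consists of all Hermitian lines at its vertex. Hence $\mathcal V^0$ is determined by (a), and it has at most one element up to scaling. If $\la$ is locally regular, then $\mathcal V^0\ne\emptyset$ if and only if \eqref{eq:L} holds.
\item Let $\alpha$ be a real root and $\bV\in\mathcal V^0$. Then $Z_{\bV,\la}$ is a multiple of a product of local functionals $Z_v$, and for $\Phi=\otimes_v\Phi_v$,
$$|Z_{\bV,\la}(\Phi)|^2=4L(1,\epsilon)^2\prod_{t=1}^k\bigl|L(\hf,\la_{\beta_t}[c_t])\bigr|\prod_v|Z_v(\Phi_v)|^2 .$$
Here $Z_v$ is the composite of $k$ of the local maps $T_v$ of \eqref{eq:T}, and $Z_v(\Phi_v^0)=1$ for almost all $v$.
\end{enumerate}
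\end{theo}

\begin{rem}\label{R:inv}
Let $\alpha$ be a real root.
\begin{itemize}
\item If $\alpha\ne e_i$ and $c=(\alpha,e_i)>0$, then $s_\alpha e_i=e_i-c\alpha$ and $s_is_\alpha e_i=-e_i-c\,s_i\alpha$ are negative. So $s_is_\alpha s_i$ is shorter than $s_\alpha$ by $2$. It follows that the positive roots made negative by $s_\alpha$ are $\alpha$, the $\beta_t$, and the $-s_\alpha\beta_t=c_t\alpha-\beta_t$. Since $\la_{c_t\alpha-\beta_t}=\la_{\beta_t}^{-1}$, the product of L-values in (d) does not depend on the reduction.
\item Generic and locally regular $\la$ with $\la_\alpha=1$ exist. Indeed, $\mathbb Z^I/\mathbb Z\alpha$ is free, the conditions involve finitely many of its nonzero elements, and a character of $[\U(1)]$ can be prescribed on the compact subgroup $\prod_{v\text{ nonsplit}}\U(1)(F_v)$.
\end{itemize}
\end{rem}

\section{Theta lifts of characters}\label{S:char}
\subsection{Overview}
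In this section $\dim W=n$, $\dim V=a$ and $b=n-a$. We fix a character $\la\ne1$ of parity $n$ and a character $\chi$ of parity $a$. By Lemmas \ref{L:growth} and \ref{L:hecke}(2), we may define
$$\Theta(\Phi)(h)=\int^*_{[\U(V)]}\theta(g,h,\Phi)\,dg\qquad(\Phi\in\omega_{V,W}^{\la,\chi}).$$
Let $\Theta(V,W)$ be the space of these functions. For a space $V'$ of dimension $b$, we define $\Theta'(\Phi')$ and $\Theta'(V',W)$ in the same way from $\omega_{V',W}^{\la^{-1},\chi\la}$. We will prove the following.

\begin{theo}\label{T:two}
Let $a\ge b\ge0$.
\begin{enumerate}
\item $\Theta(V,W)\ne0$ if and only if $(W,\la)$ is admissible and $V$ embeds in $U(W,\la)$.
\item If $(W,\la)$ is admissible and $U(W,\la)\simeq V\perp V'^-$, then $\Theta(V,W)=\Theta'(V',W)$.
\item If $(W,\la)$ is admissible and $\Theta'(V',W)\ne0$, then $V'^-$ embeds in $U(W,\la)$.
\end{enumerate}
\end{theo}

\subsection{Square integrability}
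\begin{prop}\label{P:L2}
If $a>n$, then $\Theta(V,W)=0$. Let $a\le n$, and let $z$ be as in Lemma \ref{L:hecke}(2). Then $\theta(g,\cdot,z\Phi)$ for each $g$, and also $\int_{[\U(V)]}|\theta(g,\cdot,z\Phi)|\,dg$, belong to $L^2([\U(W)])$. The space $\Theta(V,W)$ is zero or an irreducible discrete automorphic representation with parameter $\chi\la[a]\boxplus\chi[b]$.
\end{prop}
\begin{proof}
If $a>n$, Lemma \ref{L:hecke}(2) with $(x,y)=0$ gives $z\Phi=0$.

Let $a\le n$. We claim that for some $\varepsilon>0$,
\begin{equation}\label{eq:bound}
|\theta(e^xc,e^yc',z\Phi)|\,\exp\bigl(-D(x,x)-\hf D(y,y)\bigr)\ll e^{-\varepsilon(\|x\|+\|y\|)} .
\end{equation}
By compactness it suffices to check this on a conic neighborhood of each $(x,y)\ne0$. If $x\not\subset y$, it follows from Lemma \ref{L:growth}(2). Otherwise write $y=x\sqcup y'$. By Lemma \ref{L:growth}(1), the exponent on the left is at most
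$$D(x,y)-D(x,x)-\hf D(y,y)=-\hf\bigl(D(x,x)+D(y',y')\bigr).$$
This is negative, since $x$ and $y'$ are symmetric and not both zero. By continuity, the claim follows.

The assertions about $L^2$ follow from \eqref{eq:bound} and \eqref{eq:siegel}. Thus $\Theta(V,W)$ consists of square integrable automorphic forms, and so it is semisimple. It is a quotient of the tensor product of the big theta lifts of the local trivial representations. By Howe duality (\cite{Howe}, \cite{Min}, \cite{GT}), it is zero or irreducible. Its parameter is given by \eqref{eq:par}.
\end{proof}

\subsection{The case of equal dimensions}
We need the doubling integral for the constant function, which in general is not cuspidal. We use the notation of \S\ref{ss:doub}.

\begin{lemm}\label{L:doub}
Let $\eta\ne1$, and let $s=0$ or $s>m/2$. Then $\int^*_{[\U(Y)]}E(g,g';f_s)\,dg=\zeta(s,f)$.
\end{lemm}
\begin{proof}
We may assume $g'=1$. Let $v$ be a good place with $\eta(\varpi)\ne1$. Let $z_s$ be the Hecke operator of $\U(Y)(F_v)$ whose Satake transform is a high power of
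$$\prod_k\prod_r(X_k-\eta(\varpi)q^{r+s})(X_k-\eta(\varpi)q^{r-s}),$$
where $r$ runs over a large finite set of half-integers. Its eigenvalue $p(s)$ on the trivial representation is nonzero for real $s$.

Let $X\subset Y$ be a nonzero isotropic subspace, and let $P$ be its stabilizer in $\U(Y\perp Y^-)$. On the spherical vectors of the Jacquet module of $I_v(s,\eta)$ along $P$, all Satake eigenvalues of $\GL(X\otimes_EE_w)$ have the form $\eta(\varpi)q^{r\pm s}$. As in Lemma \ref{L:hecke}, it follows that $z_sf_{s,v}$ has zero image in this Jacquet module. So the constant term of $E(\cdot\,;z_sf_s)$ along $P$ vanishes at the points $(e^xc,1)$.

Near a direction $x_0\ne0$, take for $X$ the sum of the positive eigenspaces of $x_0$. Approximation by the constant term \cite[I.2.10]{MW} shows that $E(g,1;z_sf_s)$ is rapidly decreasing in $g$. This holds locally uniformly in $s$ away from the poles.

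Now let $\mathrm{Re}\,s\gg0$. The Eisenstein series is a sum over the Lagrangians $L$ of $Y\perp Y^-$. Suppose that $X=L\cap Y\neq0$. Then the corresponding term is left invariant under the unipotent radical of the stabilizer of $X$ in $\U(Y)$, and it transforms under $\GL(X)$ by $\eta(\det)|\det|^{s+m/2}$. So $z_s$ kills it. The other Lagrangians form one free orbit of $\U(Y)(F)$. Hence
$$\int_{[\U(Y)]}E(g,1;z_sf_s)\,dg=p(s)\zeta(s,f).$$
The lemma follows by analytic continuation.
\end{proof}

Let $n\ge1$. For $Y=W$, $\eta=\la^{-1}$ and $f_v\in I_v(0,\eta_v)$, put
$$\zeta^\natural_v(f_v)=\Delta_{n,v}\cdot\frac{\zeta_v(s,f_v)}{L(s+\frac12,\la_v[n])}\bigg|_{s=0}.$$
By \S\ref{ss:doub}(b), this equals $1$ on unramified data. By \S\ref{ss:doub}(c), it is finite, and it is a nonzero functional if and only if conditions (ii) and (iii) of Definition \ref{D:adm} hold at $v$.

\begin{prop}\label{P:equal}
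Let $\dim U=n\geq1$ and $\Psi\in\omega_{U,W}^{\la,\la^{-1}}$.
\begin{enumerate}
\item The integrals $\int^*_{[\U(U)]}\theta(u,h,\Psi)\,du$ and $\int^*_{[\U(W)]}\theta(u,h,\Psi)\,dh$ are constant functions, with the same value $\ell(\Psi)$.
\item For decomposable vectors, $\ell(\Psi)\overline{\ell(\Psi')}=L(\frac12,\la[n])\prod_v\zeta_v^\natural(f_{\Psi_v,\Psi'_v})$.
\item There is a space $U$ with $\ell\ne0$ if and only if $(W,\la)$ is admissible. This space is unique, and we denote it by $U(W,\la)$.
\end{enumerate}
\end{prop}
\begin{proof}
Taking adjoints identifies $\omega_{U,W}^{\la,\la^{-1}}$ with $\omega_{W^-,U}^{\la^{-1},\la}$. So Proposition \ref{P:L2} applies in both directions.

(1) Both lifts have the parameter of the trivial representation, so they consist of constants. The constants agree by Fubini's theorem, since both quotients have volume $\tau_n$.

(2) Let $z$ be the operator of Lemma \ref{L:hecke}(2) on $\U(W)$. Since the dimensions are equal, an inclusion of multisets is an equality. So $\theta(u,h,z\Psi)$ is rapidly decreasing in each variable when the other is fixed. By Proposition \ref{P:L2}, the integral
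$$\int_{[\U(U)\times\U(W)]}\theta(u,h,z\Psi)\overline{\theta(u,1,z\Psi')}\,du\,dh$$
converges absolutely. Integrating first over $h$, we get $\ell(\Psi)\overline{\ell(\Psi')}$. Integrating first over $u$, and using \S\ref{ss:doub}(a) and Lemma \ref{L:doub}, we get $\frac12\tau_n\zeta(0,f_{\Psi,\Psi'})$. As $\tau_n=2\Delta_n$, this proves (2).

(3) If $\ell\ne0$, then $(W,\la)$ is admissible by (2). Conversely, let it be admissible. For each $v$ choose a space $U_v$ on whose Siegel--Weil sections $\zeta_v^\natural$ is nonzero, unramified for almost all $v$. Then $\zeta(0,f)\ne0$ for a section $f$ of this collection. By Lemma \ref{L:doub} its Eisenstein series is nonzero at $s=0$. By \S\ref{ss:doub}(d) the collection comes from a global space $U$, and $\ell\ne0$ by (2). Uniqueness follows from the local dichotomy in \S\ref{ss:doub}(d).
\end{proof}

\begin{lemm}\label{L:sign}
Let $(W,\la)$ be admissible, $U=U(W,\la)$, and $E_v/F_v=\mathbb C/\mathbb R$.
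\begin{enumerate}
\item $U_v$ is obtained from $W_v$ by multiplying the form by a sign which depends only on $\la_v$, $\psi_F$ and $\kappa$.
\item If $\dim Y\le n/2$ and $(\omega^{\la,\chi}_{Y,W})_v$ has a nonzero $\U(Y)(F_v)$-invariant functional, then $Y_v$ embeds in $U_v$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $(p,q)$ be the signature of $W_v$. Let $H$ be a positive definite space of dimension $d$. Up to duality, $\U(H)$ acts on the Fock space of the pair $(H,W_v)$ as
$$\mathrm{Sym}\bigl(H^{\oplus p}\oplus(H^*)^{\oplus q}\bigr)\otimes{\det}^{(p-q-k)/2}.$$
Here $k=\pm k_v$, with a sign fixed by $\psi_F$ and $\kappa$. For negative definite $H$, the roles of $p$ and $q$ are exchanged. By classical invariant theory, $\det^j$ occurs in this symmetric algebra only if $j=0$, or $j>0$ and $d\le p$, or $j<0$ and $d\le q$.

Replacing $k$ by $-k$ has the same effect on the existence of invariants as changing the sign of $H$. So we may assume $k\ge0$, and then $k\ge|p-q|$. Suppose that a space of signature $(p',q')$ admits a nonzero invariant functional. Applying the above to its maximal definite subspaces, we get
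\begin{equation}\label{eq:sig}
p'\le p\ \text{ unless }k=p-q,\qquad q'\le q\ \text{ unless }k=q-p .
\end{equation}

This applies to $U_v$. By the symmetry of Proposition \ref{P:equal}, the pair $(U,\la^{-1})$ is admissible too, so $|p'-q'|\le k$. Since $p'+q'=p+q$, the inequalities $p'\le p$ and $q'\le q$ then hold in the exceptional cases as well. Thus $U_v\simeq W_v$, which proves (1).

For (2), apply \eqref{eq:sig} to $Y_v$. If $k=p-q$, then $p\ge n/2\ge p'$. The other exceptional case is similar.
\end{proof}

\subsection{The proof of Theorem \ref{T:two}}
The case $n=0$ is trivial, so let $n\geq1$.

\subsubsection{See-saw}
Let $U=V\perp V'^-$. The restriction of $\omega_{U,W}^{\la,\la^{-1}}$ to $\U(V)\times\U(V')\times\U(W)$ is $\omega_{V,W}^{\la,\chi}\otimes\overline{\omega_{V',W}^{\la^{-1},\chi\la}}$. Choose $z$ and $z'$ as in Proposition \ref{P:L2}. By the Cauchy--Schwarz inequality, $\theta(g,h,z\Phi)\overline{\theta(g',h,z'\Phi')}$ is absolutely integrable in $(g,g',h)$. Integrating in the two orders, we obtain
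\begin{equation}\label{eq:seesaw}
\langle\Theta(\Phi),\Theta'(\Phi')\rangle=\tau_a\tau_b\,\ell(\Phi\otimes\overline{\Phi'}).
\end{equation}
If $U\simeq U(W,\la)$, then $\Theta(V,W)$ and $\Theta'(V',W)$ are nonzero and not orthogonal. We show that they are equal.

Let $\sigma=\Theta(V,W)$ and $\sigma'=\Theta'(V',W)$. Both are irreducible, so orthogonal projection gives an isomorphism between them. It therefore suffices to prove the following multiplicity one statement.

\begin{lemm}\label{L:mult}
Let $a\ge b$ and $\sigma'=\Theta'(V',W)\neq0$. Let $\sigma$ be a space of square integrable automorphic forms isomorphic to $\sigma'$. Then $\sigma=\sigma'$.
\end{lemm}
\begin{proof}
If $b=0$, then $\sigma'$ is a character and the claim is clear. Let $b\geq1$. If $\sigma\ne\sigma'$, the orthogonal complement of $\sigma'$ in $\sigma+\sigma'$ is another copy of $\sigma'$. So it suffices to show that no copy $\sigma$ is orthogonal to $\sigma'$.

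We use the doubling method for $Y=W$ and $\eta=\chi\la$, at $s_0=a/2$. Let $v$ be a good place with $\la(\varpi)\ne1$. In $I_v(s,\eta)$ take the section $f^\circ_s$ which is supported on the open orbit of $\U(W)(F_v)\times1$ and whose restriction to this group is the characteristic function of $K_v$. At the other places take standard sections. Only the open orbit contributes to the Eisenstein series.

Let $X\subset W$ be a nonzero isotropic subspace, with stabilizer $P$ in $\U(W\perp W^-)$. In the constant term along $P$, only Lagrangians $L$ with $L\cap X=0$ occur, as this holds on the support of $f^\circ_s$. These form the open orbit of $P$, on which the central exponent of $\GL(X)$ depends on $s$ through $|\det|^{-s}$. The same holds for the constant term along the stabilizer of a flag in $W$. On the open orbit the normalized exponent of a subspace $X$ of dimension $d$ is $|\det|^{-s-(n-d)/2}$, and the modulus character of $P$ is $|\det|^{2n-d}$. So the constant term transforms under $\GL(X)$ by a character of absolute value $|\det|^{n/2-\mathrm{Re}\,s}$.

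Approximation by constant terms \cite[I.2.10]{MW} now gives, for every $\varepsilon>0$,
$$|E(e^yc,1;f_s)|\ll\exp\Bigl(\bigl(\tfrac n2-\mathrm{Re}\,s\bigr)\sum_{r\in y,\,r>0}r+\varepsilon\|y\|\Bigr).$$
To see this near a direction $y_0$, take for $X$ the sum of the positive eigenspaces of $y_0$, and use moderate growth in the remaining variables. The bound is locally uniform in $s$ after the poles are cleared.

Next we bound $\varphi\in\sigma$. Write $y_1\ge y_2\ge\dots\ge0$ for the nonnegative half of $y$. By the geometric lemma applied to $\sigma_v$, the central character of $\GL(X)$ in a constant term of $\varphi$ has normalized exponent
$$-\hf\bigl(d'(a-d')+d''(b-d'')\bigr),\qquad d'+d''=d .$$
Its unitary part is $(\chi\la)^{d'}\chi^{d''}$. Since $\U(W)$ has modulus character $|\det|^{n-d}$ on $\GL(X)$, the integral $\int E(h,1;f_s)\overline{\varphi(h)}\,dh$ has along the corresponding ray the exponent
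$$d\bigl(\tfrac d2-\mathrm{Re}\,s\bigr)-\hf\bigl(d'(a-d')+d''(b-d'')\bigr).$$
For $\mathrm{Re}\,s\ge a/2$ the first term is at most $0$, because $d\le n/2\le a$. The second is negative, because $\varphi$ is square integrable. Equivalently, $\varphi\ll\exp(\frac12D(y,y)-\varepsilon'\|y\|)$ for some $\varepsilon'>0$ by \cite[I.4.1, I.4.11]{MW}, while $(\frac n2-\frac a2)\sum_jy_j\le\frac12D(y,y)$. Hence the integral converges and is meromorphic on a neighborhood of $\mathrm{Re}\,s\ge s_0$.

For $\mathrm{Re}\,s\gg0$ it unfolds to $\int_{\U(W)(\A)}f_s(h,1)\overline{\varphi(h)}\,dh$. Choose $\varphi$ with $\varphi(1)\ne0$, and a large finite set $S\ni v$. At the places of $S$ take sections supported on the open orbit near the identity. We obtain a function which is holomorphic and nonzero at $s_0$, times
$$L^S(s+\hf,1[a])\,L^S(s+\hf,\la[b]).$$
This has a pole at $s_0$. By continuity and density we may replace the archimedean sections by $K$-finite ones. So the residue of an Eisenstein series at $s_0$ pairs nontrivially with $\varphi$.

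By the first term identity \cite{Ich04}, this residue is a finite sum of regularized Siegel--Weil integrals of spaces $V''$ of dimension $n-2s_0=b$. That is, it is a sum of functions
$$h\longmapsto\int^*_{[\U(V'')]}\theta(g,h,\Phi_1)\overline{\theta(g,1,\Phi_2)}\,dg\qquad(\Phi_j\in\omega^{\la^{-1},\chi\la}_{V'',W}).$$
For each $V''$ take the operator $z''$ of Lemma \ref{L:hecke}(2), at a new good place. By the unramified theta correspondence, $z''\Phi^0=z_W\Phi^0$ for a Hecke operator $z_W$ of $\U(W)$, which acts on $\sigma$ by $1$ and can be taken independent of $V''$. Applying $z_W$ does not change the pairing with $\varphi$. It replaces $\Phi_1$ by $z''\Phi_1$.

We may also replace $\Phi_2$ by $z''\Phi_2$. Indeed, the pairing with $\varphi$ of the residue at $(h,h')$ is, as a function of $h'$, an eigenfunction of the unramified Hecke operators with the eigenvalues of $\overline\sigma$. After both replacements, $\theta(g,1,z''\Phi_2)$ is bounded. By Proposition \ref{P:L2} we may then integrate first over $h$. We conclude that for some $V''$ and $\Phi_1$ the function
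$$g\longmapsto\int_{[\U(W)]}\theta(g,h,z''\Phi_1)\overline{\varphi(h)}\,dh$$
is nonzero. It belongs to $L^1([\U(V'')])$, and it has the Hecke eigenvalues of the trivial representation at almost all split places.

Such a function $\phi$ is constant. At a split place it is fixed by every positive normalized Hecke operator $T$. Then $|\phi|\le T|\phi|$, and the two sides have the same integral. So equality holds, and the same argument applies to $\mathrm{Re}\,\phi-t$ and $\mathrm{Im}\,\phi-t$ for every $t\in\mathbb R$. Hence $\phi$ is invariant under the whole local group at almost all split places, and so it is constant by strong approximation.

Thus $\sigma$ is not orthogonal to $\Theta'(V'',W)$. In particular $\sigma_v$ has a nonzero theta lift to both $V'_v$ and $V''_v$ for every $v$. As $b\le n$, the conservation relation \cite{SZ} gives $V''_v\simeq V'_v$. Hence $V''\simeq V'$, and $\sigma$ is not orthogonal to $\sigma'$.
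\end{proof}

This proves (2) and the ``if'' part of (1). For (3), observe that $\Theta'(V',W)\neq0$ gives an invariant functional as in Lemma \ref{L:sign}(2) for $Y=V'^-$. Since $b<n$, the space $V'^-$ embeds in $U(W,\la)$.

\subsubsection{Induction on the Witt index}
It remains to prove the ``only if'' part of (1). Let $\sigma=\Theta(V,W)\ne0$. If $b=0$, the claim is Proposition \ref{P:equal}. So let $b>0$.

Suppose first that $W$ is anisotropic. Then $\sigma$ is cuspidal, and Lemma \ref{L:leg} gives $\sigma=\Theta'(V',W)$ for some $V'$ of dimension $b$. By \eqref{eq:seesaw}, $\ell\ne0$ for $U=V\perp V'^-$. We conclude by Proposition \ref{P:equal}.

Now let $W$ be the sum of a space $W_0$ and a hyperbolic plane. In the mixed model, $\Phi$ is a Schwartz function on $V(\A)$ with values in $\omega_{V,W_0}$. We allow arbitrary Schwartz vectors in this argument. The Fourier coefficients of $\Theta(\Phi)$ along the long root subgroup $N\simeq\mathbb G_a$ are
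$$\ell_t(\Phi)=\int^*_{[\U(V)]}\ \sum_{y\in V,\ (y,y)=t}\theta_{V,W_0}\bigl(g,1,\Phi(g^{-1}y)\bigr)\,dg\qquad(t\in F).$$
Suppose that $\ell_t=0$ for all $t\ne0$. Then the functions in $\sigma$ are left invariant under $N(\A)$ and all its rational conjugates. By weak approximation they are invariant under $\mathrm{SL}_n(F_v)$ at a split place $v$. So $\sigma$ is a character. This contradicts its parameter, because $b>0$ and $\la\ne1$.

Hence $\ell_t(\Phi)\ne0$ for some $t\ne0$ and some decomposable $\Phi$. Fix $y\in V$ with $(y,y)=t$, and let $V_0=y^\perp$. Choose a good place $v$ with $\la(\varpi)\neq1$, at which $\Phi_v=\Phi_v^0$ and the integral vectors of norm $t$ form the orbit $K_vy$.

The functional $\ell_t$ depends only on the restriction of $\Phi_v$ to the vectors of norm $t$. These restrictions form the representation compactly induced from the restriction of $(\omega_{V,W_0})_v$ to $\U(V_0)(F_v)$. Since $\ell_t$ is invariant, it factors through the $\U(V_0)(F_v)$-coinvariants of $(\omega_{V,W_0})_v$.

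Let $z_0$ be the operator of Lemma \ref{L:hecke}(2) for $(V_0,W_0)$. Without changing $\ell_t(\Phi)$, we may replace $\Phi_v$ by a $K_v$-invariant vector whose restriction is supported on $K_vy$, with value $z_0\Phi_v^0(y)$ at $y$. Then the integral unfolds to
$$\int_{\U(V_0)(\A)\backslash\U(V)(\A)}\ \int_{[\U(V_0)]}\theta_{V,W_0}\bigl(g_0g,1,\Phi(g^{-1}y)\bigr)\,dg_0\,dg .$$
This converges absolutely. Indeed, by Lemma \ref{L:growth} the inner integral of the absolute value is bounded by a Schwartz seminorm, and $\Phi$ is rapidly decreasing on the adelic quadric. So the unfolding is valid, and an inner integral is nonzero. This means that $\Theta(V_0,W_0)\ne0$.

The pair $(V_0,W_0)$ has the numbers $(a-1,b-1)$ in place of $(a,b)$. By induction, $(W_0,\la)$ is admissible and $V_0$ embeds in $U(W_0,\la)$. Hence $(W,\la)$ is admissible. By Lemma \ref{L:sign}(1), each signature of $U(W,\la)$ exceeds that of $U(W_0,\la)$ by $(1,1)$. Since $a<n$, the space $V=V_0\perp Ey$ embeds in $U(W,\la)$. This completes the proof of Theorem \ref{T:two}. \qed

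\subsection{Comparison of the two lifts}
Let $a>b$, let $(W,\la)$ be admissible, and let $U(W,\la)=V\perp V'^-$. We make Theorem \ref{T:two}(2) explicit. For $\Phi',\Phi''\in(\omega_{V',W}^{\la^{-1},\chi\la})_v$ put
$$B_v(\Phi',\Phi'')=\frac{\Delta_{n,v}}{\Delta_{a,v}\,L(\frac{a+1}2,\la_v[b])}\int_{\U(V')(F_v)}\langle\omega(g)\Phi',\Phi''\rangle\,dg .$$
The integral converges because $n>2b$ (see \cite{Li}). It is the local zeta integral at $s=a/2$, so $B_v=1$ on unramified data. By Proposition \ref{P:L2}, we may compute $\langle\Theta'(\Phi'),\Theta'(\Phi'')\rangle$ by integrating first over $[\U(W)]$. Then \S\ref{ss:doub}(a) and Lemma \ref{L:doub} give
\begin{equation}\label{eq:Li}
\langle\Theta'(\Phi'),\Theta'(\Phi'')\rangle=\tau_n\tau_b\,\zeta(\tfrac a2,f_{\Phi',\Phi''})=\tau_a\tau_b\,L(\tfrac{a+1}2,\la[b])\prod_vB_v(\Phi'_v,\Phi''_v).
\end{equation}
For $b=0$ the outer equality is obvious.

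By Proposition \ref{P:equal}(2), each form $\zeta_v^\natural(f_{\Psi,\Psi'})$ has rank one. Choose functionals $\ell_v$ with $|\ell_v(\Psi)|^2=|\zeta_v^\natural(f_{\Psi,\Psi})|$, equal to $1$ on the spherical vector for almost all $v$. Then $\ell=c\prod_v\ell_v$ with $|c|^2=|L(\frac12,\la[n])|$.

Let $j$ run over $\frac n2,\frac n2-1,\dots,\frac n2-b+1$, and put $\varepsilon_v=\prod_j|\varepsilon(1-j,\la_v,\psi_F\circ\mathrm{Tr}_{E/F})|^{1/2}$. We define $T_v\Phi_v$, modulo the radical of $B_v$, by
\begin{equation}\label{eq:T}
B_v(T_v\Phi_v,\Phi'_v)=\varepsilon_v\,\ell_v(\Phi_v\otimes\overline{\Phi'_v})\qquad\text{for all }\Phi'_v .
\end{equation}

\begin{prop}\label{P:exact}
The maps $T_v$ exist, and $T_v\Phi^0_v$ is the spherical vector for almost all $v$. There is a constant $C$ with $|C|^2=|L(\frac12,\la[a-b])|$ such that
$$\Theta(\otimes_v\Phi_v)=C\cdot\Theta'(\otimes_vT_v\Phi_v).$$
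\end{prop}
\begin{proof}
By \eqref{eq:Li}, $\Theta'$ identifies $\Theta'(V',W)$ with the restricted tensor product of the quotients by the radicals of the $B_v$. By Theorem \ref{T:two}(2), $\Theta(\Phi)$ lies in this space. Comparing \eqref{eq:seesaw} with \eqref{eq:Li}, we see that each functional on the right of \eqref{eq:T} is represented by a vector. We also obtain the identity, with
$$C=c\Big/\Bigl(L(\tfrac{a+1}2,\la[b])\prod_v\varepsilon_v\Bigr).$$
The assertion on spherical vectors follows because the quotients are irreducible. Finally,
$$L(\tfrac{a+1}2,\la[b])=\prod_jL(j,\la),\qquad L(\hf,\la[n])=L(\hf,\la[a-b])\prod_jL(j,\la)L(1-j,\la).$$
The functional equation $L(1-j,\la)=\varepsilon(1-j,\la)L(j,\la)$ gives the value of $|C|^2$.
\end{proof}

\section{The proof of the main theorem}\label{S:proof}
\subsection{Reflections}
Let $\mathcal Z^J(\bV,\la)$ be the space of functions $Z^J_{\bV,\la}(\Phi)$ on $[G_{I\setminus J}]$.

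\begin{theo}\label{T:refl}
Let $i\in J$ satisfy $(\alpha,e_i)\ge0$, $s_i\alpha\ge0$ and $\la_i\ne1$. Suppose that $(\alpha,\la)$ and $(s_i\alpha,s_i\la)$ are nonresonant on $J$. Fix the spaces $V_j$ for $j\ne i$.
\begin{enumerate}
\item If $(W_i,\la_i)$ is not admissible, then $\mathcal Z^J(\bV,\la)=0$ for every $V_i$.
\item If it is admissible, the relation $V_i\perp V_i'^-\simeq U(W_i,\la_i)$ is a bijection between the $V_i$ with $\mathcal Z^J(\bV,\la)\ne0$ and the $V'_i$ with $\mathcal Z^J(\bV',s_i\la)\ne0$. For related spaces,
$$\mathcal Z^J(\bV,\la)=\mathcal Z^J(\bV',s_i\la).$$
\end{enumerate}
\end{theo}
\begin{proof}
Put $a=a_i$ and $b=\dim W_i-a$. Then $b$ is the $i$-th coordinate of $s_i\alpha$, and $a-b=(\alpha,e_i)\ge0$. Let $m_j$ be the number of arrows between $i$ and $j$, and choose $\chi$ of parity $a$. Let $\omega^\flat$ be the Weil representation of the quiver with $i$ removed, with characters $\la_j\chi^{-m_j}$.

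We have $(s_i\la)_i=\la_i^{-1}$ and $(s_i\la)_j=\la_j\la_i^{m_j}$. So by \eqref{eq:split}, the Weil representations of $(\bV,\la)$ and $(\bV',s_i\la)$ are
$$\omega_{V_i,W_i}^{\la_i,\chi}\otimes\omega^\flat\qquad\text{and}\qquad\omega_{V'_i,W_i}^{\la_i^{-1},\chi\la_i}\otimes\omega^\flat .$$
Here $G_{I\setminus\{i\}}$ acts on the first factors through $\U(W_i)$. By \eqref{eq:fubini},
\begin{equation}\label{eq:stage}
Z^J_{\bV,\la}(\Phi\otimes\Phi^\flat)=\int^*_{[G_{J\setminus\{i\}}]}\Theta(\Phi)\cdot\theta(\cdot,\Phi^\flat).
\end{equation}
The same formula holds for $(\bV',s_i\la)$, with $\Theta'$ in place of $\Theta$. The theorem now follows from Theorem \ref{T:two}.
\end{proof}

\subsection{Reduction to a simple root}
\begin{proof}[Proof of Theorem \ref{T:main}]
(a) This is Theorem \ref{T:refl} with $J=I$. Condition \eqref{eq:L} follows because $c_t\equiv\dim W_{i_t}\pmod 2$.

(b) We use the standard description of roots \cite[Chapter 5]{Kac}. By the maximality of the reduction, one of the following holds.
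\begin{itemize}
\item $\alpha^k$ is a simple root. Then $\alpha$ is a real root.
\item $(\alpha^k,e_i)\le0$ for all $i$, and $\alpha^k$ has connected support. Then $\alpha$ is an imaginary root.
\item $\alpha^k$ has disconnected support. Then $\alpha$ is not a root. By genericity and \eqref{eq:center}, $\mathcal V^k=\emptyset$.
\item $\alpha^k$ is not simple, and some $s_i\alpha^k$ has a negative coordinate. Then $\alpha$ is not a root. We have $\dim V_i>\dim W_i$, and $\la^k_i\ne1$ because $0<e_i<\alpha^k$. By \eqref{eq:stage} and Proposition \ref{P:L2}, $\mathcal V^k=\emptyset$.
\end{itemize}
So (b) follows from (a).

(c) Let $\alpha^k=e_i$. Then $\la^k_i=\la_\alpha=1$. The group is $\U(1)$, the Weil representation is the trivial character, and the integral is $\tau_1=2L(1,\epsilon)\ne0$. All Hermitian lines are related by scaling, and the bijections of (a) commute with scaling. This gives the first assertions.

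Suppose that $\la$ is locally regular and that \eqref{eq:L} holds. Start from the line with form $z\bar z$ in $\mathcal V^k$, and apply (a) for $t=k,\dots,1$. We check admissibility at each step. Condition (i) is \eqref{eq:L}. Condition (iii) holds because $\dim W_{i_t}<2\max_ia_i$. Condition (ii) needs checking only at the unramified places in the definition of local regularity.

At such a place all the spaces contain selfdual lattices, by induction. Indeed, if $W_v$ does, then $n_v\le1$, so (ii) holds. Moreover $\zeta_v^\natural$ is nonzero on the spherical section, so $U(W,\la_{\beta_t})_v$ contains a selfdual lattice. Hence the determinant of the new space has even valuation, and this space contains one too. Thus $\mathcal V^0\ne\emptyset$.

(d) We use induction on $k$. For $k=0$ the integral is $2L(1,\epsilon)$, and $Z_v$ is the identity of $\mathbb C$. For $k>0$, let $\bV'\in\mathcal V^1$ correspond to $\bV$. By \eqref{eq:stage} and Proposition \ref{P:exact},
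$$Z_{\bV,\la}(\otimes_v\Phi_v)=C\cdot Z_{\bV',\la^1}\bigl(\otimes_v(T_v\otimes1)\Phi_v\bigr),\qquad|C|^2=\bigl|L(\hf,\la_{\beta_1}[c_1])\bigr| .$$
By induction, $Z_{\bV',\la^1}$ is a nonzero multiple of a product $\prod_vZ'_v$. By \eqref{eq:stage} and \eqref{eq:Li}, $Z'_v$ vanishes on $\mathrm{rad}(B_v)\otimes\omega_v^\flat$. So $Z_v=Z'_v\circ(T_v\otimes1)$ is well defined, and the formula follows.
\end{proof}

\subsection{Periods of Miyawaki type}
We return to \eqref{eq:M} and \eqref{eq:P}. Let $f_j$ lie in a representation with parameter $\boxplus_l\chi_{j,l}[d_{j,l}]$, and let $\mathcal F$ lie in one with parameter $\boxplus_l\chi_{0,l}[d_{0,l}]$. We take each parameter as in Lemma \ref{L:leg}, and denote the spaces of its chain by $Y_{j,1},Y_{j,2},\dots$. We attach a quiver to each period.
\begin{itemize}
\item For \eqref{eq:P}, join the chains $V\to Y_{j,1}\to Y_{j,2}\to\cdots$ at $V$. The character is $\prod_j\chi_{j,1}$ at $V$, and $\chi_{j,l+1}/\chi_{j,l}$ at $Y_{j,l}$.
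\item For \eqref{eq:M}, take the chains $V_j\to Y_{j,1}\to\cdots$ and $Y_{0,1}\to Y_{0,2}\to\cdots$, and add arrows $V_j\to Y_{0,1}$. The character is $\chi_{0,l+1}/\chi_{0,l}$ at $Y_{0,l}$. For $j\geq1$ it is $\chi_{0,1}/\chi_{j,1}$ at $V_j$, and $\chi_{j,l}/\chi_{j,l+1}$ at $Y_{j,l}$.
\end{itemize}
In both cases $\alpha$ and $\la$ depend only on the parameters.

\begin{cor}
Suppose that $\la$ is generic and $\la_\alpha=1$.
\begin{enumerate}
\item If the period is nonzero on some irreducible cuspidal representations with these parameters, then $\alpha$ is a root and \eqref{eq:L} holds. If $\alpha$ is real, the period is given by Theorem \ref{T:main}(d).
\item Let $\alpha$ be a real root, let $\la$ be locally regular, and assume \eqref{eq:L}. If the space $V$ given by Theorem \ref{T:main}(c) is anisotropic, then the period is nonzero on some irreducible cuspidal representations with these parameters.
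\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{L:leg} and \eqref{eq:fubini}, the period is $Z_{\bV,\la}$ for some $\bV$. This gives (1). For (2), integrate first over the groups $\U(Y_{j,l})$. By \eqref{eq:par}, this gives automorphic forms with the required parameters on compact quotients. Their period is $Z_{\bV,\la}\neq0$. We conclude by passing to irreducible summands.
\end{proof}

\begin{exam}
Consider \eqref{eq:P} with $r=3$. Let $\alpha$ and $\alpha'$ have ranks $N$ and $N'$, and multiplicities $d_{j,l}$ and $d'_{j,l}$. Then $(\alpha,\alpha')=\sum d_{j,l}d'_{j,l}-NN'$.

(1) Let $N=2m\ge4$, and take the partitions $(1^{2m})$, $(m,m)$, $(m,m-1,1)$. The first parameter is a sum $\phi_1$ of $2m$ characters. The second is the parameter $\phi_2[m]$ of an Ikeda lift, with $\phi_2=\chi_{2,1}\boxplus\chi_{2,2}$. The vector $\alpha$ is a real root of height $2m^2+3m+1$.

There are $4m$ roots $\beta<\alpha$ of rank one and $\binom{2m}2$ of rank two which do not involve $\chi_{3,3}$ and have $(\alpha,\beta)=1$. Since $\sum_tc_t=2m^2+3m$, they represent all the classes in Remark \ref{R:inv}. So the product of L-values is
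$$L\bigl(\hf,\phi_1\times\phi_2\otimes\chi_{3,1}\bigr)\cdot L\bigl(\hf,\wedge^2\phi_1\otimes\chi_{2,1}\chi_{2,2}\chi_{3,1}\chi_{3,2}\bigr).$$

(2) Let $N=3$, and take the partition $(1,1,1)$ three times. Then $\alpha$ is the null root of affine $E_6$, and every $s_i$ fixes it. Suppose that $\la_\alpha=1$ and that the Weyl group orbit of $\la$ is nonresonant. Theorem \ref{T:refl} shows that the existence of $\bV$ with $Z_{\bV,\la}\ne0$ is invariant under the action of the Weyl group of $E_6$ on $\la$. So these triple products on $\U(3)$ have more symmetries than the permutations of the characters and of the three factors.
\end{exam}

\begin{thebibliography}{99}
\bibitem{Atobe} H. Atobe, \emph{A theory of Miyawaki liftings: the Hilbert--Siegel case}, Math. Ann. 376 (2020).
\bibitem{AK} H. Atobe and H. Kojima, \emph{On the Miyawaki lifts of Hermitian modular forms}, J. Number Theory 185 (2018).
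\bibitem{BFG} N. Borade, J. Franzel, J. Girsch, W. Yao, Q. Yu and E. Zelingher, \emph{On tori periods of Weil representations of unitary groups}, arXiv:2402.16808.
\bibitem{CFJ} L. Cai, Y. Fan and Y. Jiang, \emph{Ichino periods for CM forms}, arXiv:2310.02801.
\bibitem{Chan} C. Chan, \emph{Period identities of CM forms on quaternion algebras}, arXiv:1807.09435.
\bibitem{CB} W. Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. 118 (2003).
\bibitem{GW} D. Gaiotto and E. Witten, \emph{S-duality of boundary conditions in $\mathcal N=4$ super Yang--Mills theory}, Adv. Theor. Math. Phys. 13 (2009).
\bibitem{Gan} W. T. Gan, \emph{A Siegel--Weil formula for automorphic characters: cubic variation of a theme of Snitz}, J. Reine Angew. Math. 625 (2008).
\bibitem{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).
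\bibitem{GT} W. T. Gan and S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).
\bibitem{HKS} M. Harris, S. Kudla and W. Sweet, \emph{Theta dichotomy for unitary groups}, J. Amer. Math. Soc. 9 (1996).
\bibitem{Howe} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. 2 (1989).
\bibitem{Ich04} A. Ichino, \emph{A regularized Siegel--Weil formula for unitary groups}, Math. Z. 247 (2004).
\bibitem{Ich07} A. Ichino, \emph{On the Siegel--Weil formula for unitary groups}, Math. Z. 255 (2007).
\bibitem{Ikeda} T. Ikeda, \emph{Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture}, Duke Math. J. 131 (2006).
\bibitem{Ito} N. Ito, \emph{On Miyawaki lifts with respect to Hermitian Maass lifts}, arXiv preprint (2019).
\bibitem{Ito2} N. Ito, \emph{On the formula for the norms of Miyawaki lifts}, arXiv:2311.08209.
\bibitem{JW} D. Jiang and C. Wu, \emph{On $(\chi,b)$-factors of cuspidal automorphic representations of unitary groups I}, J. Number Theory 161 (2016).
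\bibitem{Kac} V. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem{Katz} N. Katz, \emph{Rigid local systems}, Ann. of Math. Studies 139, 1996.
\bibitem{Kudla} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994).
\bibitem{KR} S. Kudla and S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. 140 (1994).
\bibitem{KS} S. Kudla and W. Sweet, \emph{Degenerate principal series representations for $\U(n,n)$}, Israel J. Math. 98 (1997).
\bibitem{LR} E. Lapid and S. Rallis, \emph{On the local factors of representations of classical groups}, in: Automorphic representations, L-functions and applications, de Gruyter, 2005.
\bibitem{LZ} S. T. Lee and C.-B. Zhu, \emph{Degenerate principal series and local theta correspondence}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{Li} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. 428 (1992).
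\bibitem{Min} A. M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem{Paul} A. Paul, \emph{Howe correspondence for real unitary groups}, J. Funct. Anal. 159 (1998).
\bibitem{SZ} B. Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015).
\bibitem{Tan} V. Tan, \emph{Poles of Siegel Eisenstein series on $\U(n,n)$}, Canad. J. Math. 51 (1999).
\bibitem{Wu} C. Wu, \emph{Irreducibility of theta lifting for unitary groups}, J. Number Theory 133 (2013).
\bibitem{Yamana} S. Yamana, \emph{L-functions and theta correspondences}, Invent. Math. 196 (2014).
\bibitem{Yang} T. Yang, \emph{Theta functions and Hecke L-functions}, J. Reine Angew. Math. 485 (1997).
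\end{thebibliography}

\end{document}
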